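\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\En{\mathcal{E}}
\def\TV{{\rm TV}}
\def\eps{\varepsilon}

\begin{document}

\title{Scaling limit of stochastic 2D Euler equations with transport noises and measure-valued vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Galeati and Luo proved that the 2D Euler equations with $L^2$ vorticity, perturbed by transport noises of smaller and smaller scale, converge to the deterministic Navier--Stokes equations. We extend this limit to $L^1$ vorticity, with the same assumptions on the noises. If the noises decorrelate in space, we extend it to every measure without atoms whose negative part is integrable. Neither the absence of atoms nor the decorrelation can be dropped. The proof also gives uniqueness of nonnegative measure-valued solutions of the Navier--Stokes equations with nonatomic data, which answers a question of Flandoli and Luo on point vortices. Finally we obtain convergence rates for $L^p$ vorticity, $p>1$, and, for isotropic noises, for vortex sheets of arbitrary sign.
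\end{abstract}

\section{Introduction}

We work on $\T^2=\R^2/\Z^2$. For $k\in\Z^2_0=\Z^2\setminus\{0\}$ put $k^\perp=(k_2,-k_1)$ and $\sigma_k=\frac{k^\perp}{|k|}e_k$, where $e_k(x)$ equals $\sqrt2\cos(2\pi k\cdot x)$ on a half lattice and $\sqrt2\sin(2\pi k\cdot x)$ on the opposite one. Fix $\nu>0$. Given a nonzero sequence $\theta\in\ell^2(\Z^2_0)$ which depends only on $|k|$, the stochastic Euler equation for the vorticity is
\begin{equation}\label{SEE}
\d\xi+u\cdot\nabla\xi\,\d t=\eps\sum_{k\in\Z^2_0}\theta_k\,\sigma_k\cdot\nabla\xi\circ\d W^k,\qquad u=K*\xi,\qquad \eps=\frac{2\sqrt\nu}{\|\theta\|_{\ell^2}}.
\end{equation}
Here $K$ is the Biot--Savart kernel and the $W^k$ are independent Brownian motions. We attach to the noise its covariance and a number measuring its scale:
$$Q(z)=\eps^2\sum_{k}\theta_k^2\,\frac{k^\perp\otimes k^\perp}{|k|^2}\cos(2\pi k\cdot z),\qquad \ell=\frac{\|\theta\|_{\ell^\infty}}{\|\theta\|_{\ell^2}}.$$
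For a sequence $\theta^N$ we write $\eps_N,Q_N,\ell_N$.

Following the work of Galeati \cite{Gal} on linear equations, Flandoli, Galeati and Luo \cite[Theorem 2.3]{FGL} showed that, if $\ell_N\to0$, then solutions of \eqref{SEE} which are bounded in $L^2$ converge to the solution of
\begin{equation}\label{NSE}
\partial_t\xi+u\cdot\nabla\xi=\nu\Delta\xi,\qquad u=K*\xi.
\end{equation}
For $L^2$ data this limit is now well understood. Rates were found in \cite{FGL2}, fluctuations were studied in \cite{GL}, and Luo and Tang \cite{LT} obtained convergence in strong topologies for Kraichnan noises. Below $L^2$, the best result we know of is due to Luo, Xie and Zhao \cite{LXZ}, who treat $L^p$ data on the plane for $p>\sqrt2$.

The equation \eqref{NSE}, on the other hand, is well posed on the plane for all finite measures \cite{GMO,Kato,GG}, and \eqref{SEE} has solutions starting from nonnegative vortex sheets \cite{BM}. The closest work on the scaling limit for measures is that of Flandoli and Luo \cite{FL}, who address a problem raised in \cite{FHM}. They consider point vortices with i.i.d.\ initial positions of finite entropy, and prove that the limit points of the empirical measures are weak solutions of \eqref{NSE}. Whether these coincide with the classical solution is left open in \cite[Remark 1.2]{FL}.

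Our purpose is to carry the scaling limit to the scale-critical classes of integrable functions and measures. We prove that it holds for every $\xi_0\in L^1$ as soon as $\ell_N\to0$. If $Q_N\to0$ locally uniformly away from the origin, it holds for every measure which has no atoms and has integrable negative part. No bound on the energy or the entropy is required, and the data may be approximated arbitrarily fast compared with the scale of the noise. Within this class of measures, and for smooth noises, the absence of atoms is also necessary. The sign condition is the one of Delort's theorem \cite{Delort}. We do not know whether it can be removed in general; we remove it for isotropic noises when the initial velocity has some positive Sobolev regularity.

Two difficulties appear which are absent in $L^2$. The vorticity may concentrate, and then the nonlinear term does not pass to the limit and the martingale does not vanish. Moreover, the limit is too rough for the usual uniqueness theorems. We first allow concentrations, and describe them by defect measures in the spirit of Poupaud \cite{Poupaud}. It\^o's formula forces the defects to vanish, so that the only possible singularities are atoms driven by Brownian noise. We then show that the kinetic energy truncated at scale $\eta$ is almost a supermartingale, as long as small balls carry little vorticity. An atom contributes a multiple of $\log(1/\eta)$ to this energy, so none can be created. The dissipation in the same inequality makes the limit a Leray solution at positive times. The use of the logarithmic energy against concentration goes back to \cite{Delort,Schochet}, and two-point functionals with a symmetrized three-point error are used for the Keller--Segel model in \cite{FJ}.

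Section 2 contains the definitions and the statements. Section 3 deals with compactness and existence, Section 4 identifies the limit equation, and Section 5 proves the main theorem. Counterexamples, point vortices and convergence rates are discussed in Section 6.

\section{Functional settings and main results}

Fix $T>0$. On $\T^2$, $|z|$ is the distance to the origin and $B_r(x)$ is a closed ball. We write $\|\cdot\|_p$ for the norm of $L^p(\T^2)$. Let $\M_m$ be the set of signed measures with $\|\xi\|_\TV\le m$, endowed with the weak-$*$ topology. It is compact, and it is metrized by the $H^{-s}$ norm for any $s>1$. We do not require zero mean, since adding a constant to $\xi$ does not change $u$.

Let $G$ be the Green function with zero mean, $-\Delta G=\delta_0-1$. For $|z|<1/2$ we have $G=G_0+G_1$, where $G_0=-\frac1{2\pi}\log|z|$ and $G_1$ is smooth and even. Then $K=-\nabla^\perp G$, and we set $K(0)=\nabla G(0)=0$. The kernel $K$ is odd and
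\begin{equation}\label{kernel}
|K(z)|\le C|z|^{-1},\qquad |\nabla K(z)|\le C|z|^{-2},\qquad |z\cdot K(z)|\le C|z|^2.
\end{equation}
As $K\in L^1$, the map $\xi\mapsto K*\xi$ is continuous from $\M_m$ to $L^1$. The covariance satisfies
\begin{equation}\label{Qprop}
Q(0)=2\nu I,\qquad -2\nu I\le Q(z)\le 2\nu I,\qquad \|Q\|_1\le\|Q\|_2\le4\nu\ell .
\end{equation}
The nonlinear term is written in the symmetric form of Delort and Schochet \cite{Delort,Schochet}, with
$$H_\phi(x,y)=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)).$$
This function vanishes on the diagonal, is continuous elsewhere, and is bounded by $C\|\nabla^2\phi\|_\infty$. If $\xi\in L^2$, then $\<\xi\otimes\xi,H_\phi\>=\<\xi,u\cdot\nabla\phi\>$.

\begin{definition}
A weak solution of \eqref{SEE} is an adapted process $\xi$, on some filtered probability space carrying the $W^k$, with deterministic $\xi_0$ and paths in $C([0,T];\M_m)$ for some $m$, such that for all $\phi\in C^\infty(\T^2)$
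\begin{equation}\label{weak}
\d\<\xi,\phi\>=\big(\<\xi\otimes\xi,H_\phi\>+\nu\<\xi,\Delta\phi\>\big)\,\d t-\eps\sum_k\theta_k\<\xi,\sigma_k\cdot\nabla\phi\>\,\d W^k .
\end{equation}
A scalar transported by $\xi$ is an adapted, weakly continuous process $g$, bounded in $L^\infty(\T^2)$, such that for all such $\phi$
\begin{equation}\label{linear}
\d\<g,\phi\>=\<g,u\cdot\nabla\phi+\nu\Delta\phi\>\,\d t-\eps\sum_k\theta_k\<g,\sigma_k\cdot\nabla\phi\>\,\d W^k,\qquad u=K*\xi.
\end{equation}
\end{definition}

The next notion replaces the enstrophy bound assumed in \cite{FGL}. It says that the negative part of the vorticity is uniformly integrable and is carried by the flow. Throughout, $\omega:[0,\infty)\to[0,\infty)$ is a nonincreasing function which tends to $0$ at infinity.

\begin{definition}
A weak solution is $(m,\omega)$-admissible if it takes values in $\M_m$ and, for each $n\in\N$, it transports a scalar $g^n$ with $0\le g^n\le n$ such that, almost surely,
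\begin{equation}\label{adm}
\|(\xi_t+g^n_t)^-\|_\TV\le\omega(n)\quad\mbox{for all }t,\qquad \|(g^n_0-\lambda)^+\|_1\le\omega(\lambda)\quad\mbox{for all }\lambda\ge0 .
\end{equation}
A sequence of weak solutions $\xi^N$, with noise coefficients $\theta^N$, is admissible if they are all $(m,\omega)$-admissible for the same $m$ and $\omega$.
\end{definition}

\begin{remark}\label{rem-adm}\rm
(i) Every weak solution with $\xi\ge-c$ for a constant $c\ge0$ is admissible: take $g^n\equiv n\wedge c$ and $\omega(\lambda)=(c-\lambda)^+$. This includes all nonnegative solutions.

(ii) If $\xi_0\in L^\infty$ and $\theta$ has finite support, then by \cite[Theorems 2.10 and 2.14]{BFM} there is a unique bounded solution, and $\xi_t=\xi_0\circ X_t^{-1}$ for the measure preserving stochastic flow $X_t$ of the characteristics. Each $f\circ X_t^{-1}$, $f\in L^\infty$, is a transported scalar. So $\xi$ is admissible, with $g^n=\xi^-\wedge n$, $m=\|\xi_0\|_1$ and $\omega(\lambda)=\|(\xi_0^--\lambda)^+\|_1$.
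\end{remark}

\begin{theorem}\label{thm-existence}
Let $\xi_0\in L^1$, $m=\|\xi_0\|_1$ and $\omega(\lambda)=\|(|\xi_0|-\lambda)^+\|_1$. For every $\theta$ there is an $(m,\omega)$-admissible weak solution starting from $\xi_0$ which also satisfies
\begin{equation}\label{upper}
\|(\xi_t-n)^+\|_\TV\le\omega(n)\qquad\mbox{almost surely, for all }t\mbox{ and }n.
\end{equation}
\end{theorem}

By a \emph{classical solution} of \eqref{NSE} with datum $\mu$ we mean a path $\bar\xi\in C([0,T];\M_m)$ with $\bar\xi_0=\mu$, which is a smooth solution for $t>0$ and satisfies $\sup_{t,x}|\bar\xi_t|(B_r(x))\to0$ as $r\to0$. If $\mu$ has no atoms and $\mu^-\in L^1$, there is exactly one (Lemma \ref{lem-NS}). We can now state our main result.

\begin{theorem}\label{thm-main}
Let $\xi^N$ be an admissible sequence with $\xi^N_0\to\mu$ weakly-$*$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $\ell_N\to0$ and every $\xi^N$ satisfies \eqref{upper};
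\item[\rm(b)] $Q_N\to0$ uniformly on compact subsets of $\T^2\setminus\{0\}$.
\end{itemize}
If $\mu$ has no atoms and $\bar\xi$ is the classical solution of \eqref{NSE} with datum $\mu$, then
$$\lim_{N\to\infty}\E\sup_{t\le T}\|\xi^N_t-\bar\xi_t\|_{H^{-s}}=0\qquad\mbox{for all }s>1.$$
\end{theorem}

Case (a), together with Theorem \ref{thm-existence}, gives the scaling limit for every $\xi_0\in L^1$ under the assumptions on the noise of \cite{FGL}. Case (b) applies to every nonatomic $\mu$ with $\mu^-\in L^1$, for instance by taking mollifications of $\mu$ at arbitrary scales as initial data.

\begin{remark}\rm
Condition (b) holds for the usual choices $\theta^N_k=|k|^{-a}{\bf 1}_{\{|k|\le N\}}$ with $0\le a\le1$, $\theta^N_k={\bf 1}_{\{N\le|k|\le2N\}}$, and $\theta^N_k=|k|^{-1-a}{\bf 1}_{\{|k|\ge N\}}$ with $a>0$. Indeed, for $j=(1,0)$ or $(0,1)$ we have $|1-e^{2\pi{\rm i}j\cdot z}|\,|Q_N(z)|\le\sum_k|\hat Q_N(k+j)-\hat Q_N(k)|$, and the sum tends to $0$ in these cases.
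\end{remark}

Neither of the two assumptions in case (b) can be omitted.

\begin{theorem}\label{thm-sharp}
\begin{itemize}
\item[\rm(i)] Let $\mu^-\in L^1$, let $\mu$ have an atom of mass $a>0$, and let the $\theta^N$ have finite support. There are smooth data $\xi^N_0\to\mu$ whose solutions form an admissible sequence, and such that every limit point in law has an atom of mass at least $a$ at all times.
\item[\rm(ii)] There are $\theta^N$ with $\ell_N\to0$ and nonnegative solutions $\xi^N$ which converge in law to the randomly moving vortex sheet $\d x_1\otimes\delta_{\sqrt{2\nu}\,\beta_t}$, where $\beta$ is a real Brownian motion.
\end{itemize}
\end{theorem}

Thus, for finitely supported $\theta^N$ satisfying (b) and for $\mu^-\in L^1$, \emph{the Navier--Stokes limit holds along all admissible approximations of $\mu$ if and only if $\mu$ has no atoms}. The next result describes the limit whether or not there are atoms.

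\begin{theorem}\label{thm-limit}
Let $\xi^N$ be an admissible sequence satisfying {\rm(a)} or {\rm(b)}. Its laws are tight on $C([0,T];\M_m)$. For every limit point $\xi$ and every $\phi\in C^\infty(\T^2)$, the process
\begin{equation}\label{MP}
\<\xi_t-\xi_0,\phi\>-\int_0^t\big(\<\xi_s\otimes\xi_s,H_\phi\>+\nu\<\xi_s,\Delta\phi\>\big)\,\d s
\end{equation}
is a martingale with quadratic variation $2\nu\int_0^t\sum_{x}\xi_s(\{x\})^2\,|\nabla\phi(x)|^2\,\d s$.
\end{theorem}

The proof of Theorem \ref{thm-main} has a deterministic consequence, which we apply to point vortices in Section \ref{sec-vortices}.

\begin{theorem}\label{thm-unique}
Let $\xi\in C([0,T];\M_m)$ be nonnegative, and suppose that \eqref{MP} vanishes for all $t$ and $\phi$. If $\xi_0$ has no atoms, then $\xi$ is the classical solution of \eqref{NSE}.
\end{theorem}

With more regular data, neither admissibility nor a sign condition is needed, and there are rates. We call a noise \emph{isotropic at scale $\rho$} if $Q(z)=\sum_{n\in\Z^2}q((z+n)/\rho)$, where $\rho<1/4$ and $q$ is a fixed smooth matrix function supported in the unit disc, with $q(0)=2\nu I$ and $\hat q(j)=f(|j|)\,j^\perp\otimes j^\perp/|j|^2$, $f\ge0$. This corresponds to $\eps^2\theta_k^2=\rho^2f(\rho|k|)$. A suitable multiple of $-\nabla^\perp\otimes\nabla^\perp(\psi*\psi)$, with $\psi$ a radial bump, is an example of such a $q$.

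\begin{theorem}\label{thm-rate}
\begin{itemize}
\item[\rm(i)] Let $1<p\le2$, and let $\xi$ be a weak solution with $\sup_t\|\xi_t\|_p\le m$ almost surely. If $\bar u$ is the Navier--Stokes velocity with the same datum, then
$$\sup_{t\le T}\E\|u_t-\bar u_t\|_2^2\le C(p,m,\nu,T)\,\ell^{4(1-1/p)}\log(e/\ell).$$
\item[\rm(ii)] Let $0<\sigma<s\le1$, and let $\bar u$ be the Navier--Stokes velocity with a divergence free datum $\bar u_0\in H^s$ of zero mean. Let the noise be isotropic at scale $\rho$, and let $\xi$ be a weak solution whose $L^2$ norm is bounded by some constant. Then
$$\sup_{t\le T}\E\|u_t-\bar u_t\|_2^2\le C(\bar u_0,s,\sigma,q,T)\,\big(\|u_0-\bar u_0\|_2^2+\rho^{2\sigma}\big).$$
\end{itemize}
\end{theorem}

The constant in (ii) does not depend on the bound on $\xi$. So (ii) applies to arbitrary mollifications of a vortex sheet with bounded density of any sign on a smooth curve, whose velocity is in $H^s$ for $s<1/2$.

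\section{Compactness and existence of solutions}

We begin with some notation. For $r<1/8$ let $\zeta_r$ be continuous, with ${\bf 1}_{B_r(0)}\le\zeta_r\le{\bf 1}_{B_{2r}(0)}$, and put
$$\kappa_r(\xi)=\max_x\<\xi,\zeta_r(\cdot-x)\>,\qquad \gamma(r)=\inf_{n\in\N}\big(\pi r^2n+\omega(n)\big).$$
The functional $\kappa_r$ is continuous on $\M_m$, and $\gamma(r)\to0$ as $r\to0$. An admissible solution satisfies
\begin{equation}\label{lower}
\|(\xi_t+n)^-\|_\TV\le\omega(n)\qquad\mbox{for all }t\mbox{ and }n.
\end{equation}
This condition is closed under weak-$*$ limits. Since $|\xi|=\xi+2\xi^-$, it implies
\begin{equation}\label{balls}
\xi_t^-(B_r(x))\le\gamma(r),\qquad |\xi_t|(B_r(x))\le\kappa_r(\xi_t)+2\gamma(2r).
\end{equation}

Fix a smooth, radial, nonincreasing function $\psi$ on $\R^2$, with integral one, which is positive exactly on $\{|z|<1/2\}$. Then $\varphi=\psi*\psi$ is radial, nonincreasing and positive exactly on $\{|z|<1\}$. For $\eta<1/8$ let $\psi_\eta,\varphi_\eta$ be the corresponding mollifiers, and $G_\eta=\varphi_\eta*G$. We have $\Delta G_\eta=1-\varphi_\eta$ and $|\nabla^2G_\eta(z)|\le C(\eta+|z|)^{-2}$. As $\Delta(G-G_\eta)=\varphi_\eta-\delta_0$ is radial, with zero mean and small support,
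\begin{equation}\label{V}
V_\eta(z):=\nabla G(z)-\nabla G_\eta(z)=-\frac{z}{2\pi|z|^2}\int_{|y|>|z|}\varphi_\eta(y)\,\d y\quad(z\ne0),\qquad V_\eta(0)=0 .
\end{equation}

\begin{lemma}\label{lem-tight}
The laws of all weak solutions with values in $\M_m$, for all $\theta$, form a tight family on $C([0,T];\M_m)$. The same is true of the scalars bounded by $n$ which they transport, on $C([0,T];\M_n)$.
\end{lemma}

\begin{proof}
The martingales in \eqref{weak} have covariation
\begin{equation}\label{QV}
\int_0^t\!\iint\nabla\phi(x)\cdot Q(x-y)\nabla\phi'(y)\,\xi_s(\d x)\,\xi_s(\d y)\,\d s .
\end{equation}
By \eqref{Qprop} and Burkholder's inequality, $\E\<\xi_t-\xi_s,\phi\>^4\le C\|\phi\|_{C^2}^4|t-s|^2$, with $C=C(m,\nu,T)$. Kolmogorov's criterion for each Fourier mode and the compactness of $\M_m$ give tightness. The same argument applies to \eqref{linear}, because $\|u\|_1\le Cm$.
\end{proof}

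\begin{proof}[Proof of Theorem \ref{thm-existence}]
Let $\xi^j$ be the solution of Remark \ref{rem-adm}(ii) with datum $(-j)\vee\xi_0\wedge j$ and coefficients $\theta_k{\bf 1}_{\{|k|\le j\}}$. Put $g^{j,n}=(\xi^j)^-\wedge n$. These processes satisfy \eqref{adm} and \eqref{upper}. By Lemma \ref{lem-tight} and Skorokhod's theorem, we may assume that $(\xi^j,(g^{j,n})_n,W)$ converges almost surely along a subsequence. The bounds \eqref{adm} and \eqref{upper} pass to the limit by lower semicontinuity.

The measure $|\xi^j_t|\otimes|\xi^j_t|$ gives mass at most $2m\gamma(r)$ to $\{|x-y|\le r\}$, so the nonlinear term in \eqref{weak} converges. The drift in \eqref{linear} converges, since $u^j_t$ converges in $L^1$ and $g^{j,n}_t$ weakly-$*$ in $L^\infty$. The integrands of the stochastic integrals converge uniformly in time and are bounded uniformly in $k$. Hence each integral converges, as in \cite[Section 3]{FGL}, and the terms with $|k|>L$ have total variance at most $C\sum_{|k|>L}\theta_k^2$. The limit therefore solves \eqref{weak} and \eqref{linear}.
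\end{proof}

\section{The limit equation}

\subsection{Smoothing of transported scalars}

For divergence free drifts in $L^2$, bounded solutions of advection--diffusion equations are known to be parabolic \cite{BCC}; see \cite{NSS} for drifts with integrable curl. The velocity of a measure need not belong to $L^2$, but the commutator of DiPerna and Lions \cite{DL} is still bounded in $L^2$.

\begin{lemma}\label{lem-linear}
Let $\xi\in C([0,T];\M_m)$ and $u=K*\xi$. Let $g$ be a bounded, weakly continuous distributional solution of $\partial_tg+\nabla\cdot(ug)=\nu\Delta g$. There is $C_*=C_*(\nu,T)$ such that
$$g_t\le\lambda+C_*t^{-1}\|(g_0-\lambda)^+\|_1\qquad\mbox{for all }t\in(0,T],\ \lambda\ge0.$$
\end{lemma}

\begin{proof}
Write $g^\eta=\varphi_\eta*g$ and $u^\eta=\varphi_\eta*u$. Then $\partial_tg^\eta+u^\eta\cdot\nabla g^\eta=\nu\Delta g^\eta-\nabla\cdot r^\eta$, where
$$r^\eta=\varphi_\eta*(ug)-u^\eta g^\eta=\varphi_\eta*\big((u-u^\eta)g\big)+\big[\varphi_\eta*(u^\eta g)-u^\eta g^\eta\big].$$
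By \eqref{V}, $\|u-u^\eta\|_1\le Cm\eta$. As $\|\varphi_\eta\|_2\le C/\eta$, the first term is bounded in $L^2$ by $Cm\|g\|_\infty$. The second is bounded in $L^2$ by $C\eta\|\nabla u^\eta\|_2\|g\|_\infty\le Cm\|g\|_\infty$. Clearly $r^\eta\to0$ in $L^1$, so $r^\eta\to0$ weakly in $L^2([0,T]\times\T^2)$.

For $\beta\in C^2(\R)$ and $s<t$,
$$\int\beta(g^\eta_t)\,\d x-\int\beta(g^\eta_s)\,\d x=\int_s^t\!\!\int\beta''(g^\eta)\nabla g^\eta\cdot(r^\eta-\nu\nabla g^\eta).$$
The choice $\beta(g)=g^2$ bounds $\nabla g^\eta$ in $L^2$. Thus $\nabla g\in L^2$, and $\beta''(g^\eta)\nabla g^\eta$ converges strongly in $L^2$. In the limit the right hand side becomes $-\nu\int_s^t\!\int\beta''(g)|\nabla g|^2$.

Let $v=(g-\lambda)^+$ and $p\ge1$. Approximating by convex $C^2$ functions, we find that $\|v_t\|_p$ is nonincreasing and that
$$\|v_t^p\|_2^2+2\nu\int_s^t\|\nabla v_r^p\|_2^2\,\d r\le\|v_s^p\|_2^2.$$
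We conclude with Nash's argument \cite{Nash}. The inequality $\|f\|_2^2\le C\|f\|_1(\|\nabla f\|_2+\|f\|_1)$, applied to $f=v^p$, yields $\|v_{s+h}\|_{2p}\le(C/h)^{1/(2p)}\|v_s\|_p$. Iterating with $p=2^j$ and $h=2^{-j-1}t$, $j\ge0$, gives $\|v_t\|_\infty\le C_*t^{-1}\|v_0\|_1$.
\end{proof}

\subsection{Defect measures}

For a path $\xi\in C([0,T];\M_m)$ put
$$a_t(x)=\xi_t(\{x\}),\qquad \alpha(\d t,\d x)=\sum_ya_t(y)^2\,\delta_y(\d x)\,\d t.$$
Thus $\alpha$ is the part of $\xi_t\otimes\xi_t\,\d t$ carried by the diagonal.

\begin{definition}\label{def-gen}
A generalized solution consists of an adapted process $\xi$ with paths in $C([0,T];\M_m)$ and two adapted random measures $R,\Gamma$ on $[0,T]\times\T^2$, with values in the symmetric matrices, such that:
\begin{itemize}
\item[\rm(i)] $|R|+|\Gamma|\le C\alpha$ for a constant $C$, ${\rm Tr}\,R=0$, and $\Gamma$ is positive semidefinite;
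\item[\rm(ii)] subtracting $\int_{[0,t]\times\T^2}\nabla^2\phi:\d R$ from \eqref{MP} gives a martingale $M(\phi)$, and
$$[M(\phi),M(\phi')]_t=\int_{[0,t]\times\T^2}\nabla\phi\otimes\nabla\phi':(2\nu I\,\d\alpha-\d\Gamma).$$
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-limit}
Let $\xi^N$ be an admissible sequence satisfying {\rm(a)} or {\rm(b)}. Every limit point of its laws is the law of a generalized solution, which almost surely satisfies \eqref{lower} and
\begin{equation}\label{smoothing}
\xi_t\ge-\lambda-C_*t^{-1}\omega(\lambda)\qquad\mbox{for all }t\in(0,T],\ \lambda\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $K_0=-\nabla^\perp G_0$, and define $h(z)=\frac14\zeta_{1/10}(z)\big(K_0(z)\otimes z+z\otimes K_0(z)\big)$, with $h(0)=0$. This matrix is bounded, symmetric and trace free. By Taylor's formula, $H_\phi(x,y)-h(x-y):\nabla^2\phi(x)$ is continuous on $\T^2\times\T^2$. Consider the measures
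$$\Lambda^N_1=h(x-y)\,\xi^N_t(\d x)\xi^N_t(\d y)\,\d t,\qquad \Lambda^N_2=\big(2\nu I-Q_N(x-y)\big)\,\xi^N_t(\d x)\xi^N_t(\d y)\,\d t.$$
Their primitives in time are uniformly Lipschitz in total variation, and so lie in a compact set of weakly-$*$ continuous paths. By Lemma \ref{lem-tight} and Skorokhod's theorem we may assume that, along a subsequence, $(\xi^N,\Lambda^N_1,\Lambda^N_2,(g^{N,n})_n)$ converges almost surely to $(\xi,\Lambda_1,\Lambda_2,(g^n)_n)$.

Off the diagonal $\{x=y\}$ we have $\Lambda_1=h\,\xi_t\otimes\xi_t\,\d t$ and $\Lambda_2=2\nu I\,\xi_t\otimes\xi_t\,\d t$. For $\Lambda_2$ this is immediate under (b). Under (a) it follows from \eqref{Qprop}, \eqref{upper} and \eqref{lower}, which give for every $n$
$$\iint|Q_N(x-y)|\,|\xi^N_t|(\d x)\,|\xi^N_t|(\d y)\le n^2\|Q_N\|_1+C\nu m\,\omega(n).$$

Let $R$ and $\Gamma$ be the restrictions of $\Lambda_1$ and $\Lambda_2$ to the diagonal. By \eqref{balls}, the nonnegative measure $|\xi^N_t|\otimes|\xi^N_t|-\xi^N_t\otimes\xi^N_t$ gives mass at most $4m\gamma(r)$ to $\{|x-y|\le r\}$. Test $\Lambda^N_i$ against $b(t,x)\zeta_r(x-y)$, with $b\ge0$ continuous, and let first $N\to\infty$ and then $r\to0$. We obtain $|R|+|\Gamma|\le C\alpha$. Since $2\nu I-Q_N\ge0$, we also obtain $\Gamma\ge0$. Finally ${\rm Tr}\,R=0$, because ${\rm Tr}\,h=0$.

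The martingale in \eqref{weak} and its covariation \eqref{QV} are bounded continuous functionals of $(\xi^N,\Lambda_1^N,\Lambda_2^N)$, and these functionals do not depend on $N$. So the martingale properties pass to the limit, for the filtration generated by $(\xi,\Lambda_1,\Lambda_2)$. This is Definition \ref{def-gen}(ii).

It remains to prove \eqref{smoothing}. Under either assumption $\|Q_N\|_1\to0$. The martingale in the equation of $g^{N,n}$ has variance at most $Tn^2\|\nabla\phi\|_\infty^2\|Q_N\|_1$, and its drift converges as in Section 3. Hence almost every path of $g^n$ solves $\partial_tg^n+\nabla\cdot(ug^n)=\nu\Delta g^n$. The bounds \eqref{adm} are preserved in the limit. By Lemma \ref{lem-linear}, $g^n_t\le\lambda+C_*\omega(\lambda)/t$, and so
$$\big\|\big(\xi_t+\lambda+C_*\omega(\lambda)/t\big)^-\big\|_\TV\le\omega(n).$$
Let $n\to\infty$.
\end{proof}

We shall use It\^o's formula for quadratic functionals of a generalized solution. Let $\Phi$ be smooth and symmetric on $\T^2\times\T^2$, and put $\phi_t=2\int\Phi(\cdot,y)\,\xi_t(\d y)$. Then
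\begin{equation}\label{Ito}
\begin{aligned}
\<\xi_t\otimes\xi_t,\Phi\>={}&\<\xi_0\otimes\xi_0,\Phi\>+\int_0^t\big(\<\xi_s\otimes\xi_s,H_{\phi_s}\>+\nu\<\xi_s,\Delta\phi_s\>\big)\,\d s+M^\Phi_t\\
&+\int_{[0,t]\times\T^2}\Big(\nabla^2\phi_s(x):\d R+(\nabla_x\otimes\nabla_y\Phi)(x,x):(2\nu I\,\d\alpha-\d\Gamma)\Big),
\end{aligned}
\end{equation}
where $M^\Phi$ is a martingale with $[M^\Phi]_t\le2\nu\int_{[0,t]\times\T^2}|\nabla\phi_s|^2\,\d\alpha$. For a trigonometric polynomial $\Phi$ this is the product rule. The general case follows by approximation in $C^2$.

\begin{proposition}\label{prop-rigid}
Every generalized solution has $R=\Gamma=0$ almost surely.
\end{proposition}

\begin{proof}
Fix a symmetric matrix $A$ and $b\in C^\infty(\T^2)$. Let $F$ be smooth, even, supported in the unit disc, and equal to $\frac12z\cdot Az$ near $0$. Apply \eqref{Ito} to
$$\Phi(x,y)=\tfrac12\big(b(x)+b(y)\big)\,\eta^2F\Big(\frac{x-y}\eta\Big)$$
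and let $\eta\to0$. We have $\|\Phi\|_{C^1}=O(\eta)$ and $\|\Phi\|_{C^2}=O(1)$. On the diagonal, $\nabla_x^2\Phi=bA$ and $\nabla_x\otimes\nabla_y\Phi=-bA$. Therefore $\nabla\phi_s\to0$ uniformly, and $\nabla^2\phi_s(x)\to2a_s(x)b(x)A$ pointwise and boundedly. In particular $H_{\phi_s}\to0$ pointwise and boundedly, and $M^\Phi_t\to0$ in mean square.

By dominated convergence, the term with $\Delta\phi_s$ tends to $2\nu\,{\rm Tr}A\int b\,\d\alpha$. It cancels the term with $2\nu I\,\d\alpha$. What remains is
$$\int_{[0,t]\times\T^2}b(x)\,A:\big(2a_s(x)\,\d R+\d\Gamma\big)=0 .$$
Using countably many $t,b,A$, we get $2aR+\Gamma=0$ almost surely. Taking the trace gives ${\rm Tr}\,\Gamma=0$, and hence $\Gamma=0$ by positivity. Then $aR=0$. Since $a\ne0$ $\alpha$-almost everywhere and $|R|\le C\alpha$, it follows that $R=0$.
\end{proof}

Theorem \ref{thm-limit} follows from Lemma \ref{lem-tight} and Propositions \ref{prop-limit} and \ref{prop-rigid}.

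\section{Convergence to 2D Navier--Stokes equations}

For $\xi\in\M_m$ define the truncated energy and its dissipation,
\begin{align*}
\En_\eta(\xi)&=\iint G_\eta(x-y)\,\xi(\d x)\xi(\d y)=\|\psi_\eta*u\|_2^2,\\
D_\eta(\xi)&=\iint_{x\ne y}\varphi_\eta(x-y)\,|\xi|(\d x)\,|\xi|(\d y),
\end{align*}
and let $w_\eta(z)=\eta^2/(\eta+|z|)^2$. The next lemma bounds the flux of energy through the scale $\eta$. It is essential that the diagonal is excluded from $D_\eta$, because an atom which follows the noise dissipates nothing.

\begin{lemma}\label{lem-flux}
There is an absolute constant $C_0$ such that, for all $\xi\in\M_m$ and $\eta<1/8$,
$$2\,\big|\<\xi\otimes\xi,H_{G_\eta*\xi}\>\big|\le C_0m^3+C_0\,\big\|w_\eta*|\xi|\big\|_\infty\,D_\eta(\xi).$$
\end{lemma}

\begin{proof}
For three points put $z_1=x_1-x_2$, $z_2=x_2-x_3$, $z_3=x_3-x_1$, with indices taken modulo $3$. Averaging over cyclic permutations gives $2\<\xi\otimes\xi,H_{G_\eta*\xi}\>=\frac13\<\xi^{\otimes3},J\>$, where
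\begin{equation}\label{J1}
J=-\sum_{i=1}^3K(z_i)\cdot\big(\nabla G_\eta(z_{i+1})+\nabla G_\eta(z_{i+2})\big).
\end{equation}
Since $K=-\nabla^\perp G$, we have $K(z)\cdot\nabla G(z')+K(z')\cdot\nabla G(z)=0$ for all $z,z'$. So \eqref{J1} would vanish with $G$ in place of $G_\eta$, and therefore
\begin{equation}\label{J2}
J=\sum_{i=1}^3V_\eta(z_i)\cdot\big(K(z_{i+1})+K(z_{i+2})\big).
\end{equation}
It suffices to prove that
\begin{equation}\label{J3}
|J|\le C+C\sum_{i=1}^3{\bf 1}_{\{z_i\ne0\}}\,\varphi_\eta(z_i)\,w_\eta(z_{i+1}).
\end{equation}
By cyclic symmetry we may assume that $|z_1|$ is the smallest of the three lengths.

\emph{Case 1: $z_1=0$.} Then $z_3=-z_2$, and \eqref{J2} gives $J=-2V_\eta(z_2)\cdot K(z_2)$. This is bounded, by \eqref{V} and the last inequality in \eqref{kernel}.

\emph{Case 2: $0<|z_1|\le\eta/2$ and $|z_2|\le3\eta$.} As $\nabla G_\eta$ is odd and $z_1+z_2+z_3=0$, the $i$-th bracket in \eqref{J1} is at most $|z_i|\,\|\nabla^2G_\eta\|_\infty$. Hence $|J|\le C\eta^{-2}\le C\varphi_\eta(z_1)w_\eta(z_2)$.

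\emph{Case 3: all other configurations.} Either $|z_1|>\eta/2$, or $0<|z_1|\le\eta/2$ and $|z_2|,|z_3|>2\eta$. In both situations, if $V_\eta(z_i)\ne0$, then $0<|z_i|<\eta$ and the other two lengths exceed $\eta/2$. The points $z_{i+1}$ and $z_{i+1}+z_i=-z_{i+2}$ can then be joined by a path of length at most $C|z_i|$ which stays at distance at least $c(\eta+|z_{i+1}|)$ from the origin. By \eqref{kernel},
$$|K(z_{i+1})+K(z_{i+2})|\le C|z_i|\,(\eta+|z_{i+1}|)^{-2}.$$
Since $\varphi$ is nonincreasing and supported in the unit disc, \eqref{V} gives $|V_\eta(z_i)|\le C\eta^2\varphi_\eta(z_i)/|z_i|$. The product of these two bounds is the $i$-th term of \eqref{J3}.
\end{proof}

We also need the following periodic version of results of \cite{GMO,Kato}. We include a proof, by Kato's method, in the form which we use.

\begin{lemma}\label{lem-NS}
\begin{itemize}
\item[\rm(i)] There is $\delta_0=\delta_0(m,\nu)>0$ with the following property. Let $\xi^1,\xi^2\in C([0,\tau];\M_m)$ be smooth solutions of \eqref{NSE} on $(0,\tau]$, with $\xi_0^1=\xi_0^2$. If $\sup_{i,t,x}|\xi^i_t|(B_r(x))\le\delta_0$ for some $r>0$, then $\xi^1=\xi^2$.
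\item[\rm(ii)] If $\mu\in\M_m$ has no atoms and $\mu^-\in L^1$, then \eqref{NSE} has a unique classical solution with datum $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\xi$ be either solution and $y(t)=\|\xi_t\|_2^2$. We may assume $r<1/8$. For $\rho\le r$,
$$y\le2\|\xi-\varphi_\rho*\xi\|_2^2+2\|\varphi_\rho*\xi\|_2^2\le2\rho^2\|\nabla\xi\|_2^2+C\delta_0m\rho^{-2}.$$
If $y\ge2C\delta_0m/r^2$, the choice $\rho^2=2C\delta_0m/y$ gives $y'=-2\nu\|\nabla\xi\|_2^2\le-\nu y^2/(4C\delta_0m)$. Hence $y(t)\le4C\delta_0m/(\nu t)$ for $t\le t_0:=\tau\wedge(r^2/\nu)$. Interpolating with the $L^1$ bound,
$$\|\xi\|_*:=\sup_{0<t\le t_0}t^{1/4}\|\xi_t\|_{4/3}\le C(\delta_0m^3/\nu)^{1/4}.$$
Let $P_t=e^{\nu t\Delta}$. We have $\|K*f\|_4\le C\|f\|_{4/3}$ and $\|\nabla P_tf\|_{4/3}\le C_\nu t^{-3/4}\|f\|_1$. Letting the initial time tend to $0$ in Duhamel's formula, we obtain $\xi_t=P_t\xi_0-\int_0^t\nabla\cdot P_{t-s}(u_s\xi_s)\,\d s$. Therefore
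$$\|\xi^1-\xi^2\|_*\le C_\nu\big(\|\xi^1\|_*+\|\xi^2\|_*\big)\,\|\xi^1-\xi^2\|_*.$$
For small $\delta_0$ the solutions agree up to $t_0$. They agree afterwards because they are smooth.

(ii) Uniqueness follows from (i). For existence, consider the smooth solutions with data $\varphi_\eta*\mu$. They lie in $\M_m$ and satisfy \eqref{lower} with $\omega(\lambda)=\|(\mu^--\lambda)^+\|_1$. They are equicontinuous in $\M_m$ by the weak formulation, and bounded by $C_*m/t$ by Lemma \ref{lem-linear}. A limit point $\bar\xi$ is thus a smooth solution for $t>0$, and belongs to $C([0,T];\M_m)$.

Fix $\delta>0$. No $\bar\xi_t$ has atoms, so each $t$ satisfies $\kappa_r(\bar\xi_t)+2\gamma(2r)<\delta$ for some $r$. This condition is open in $t$. By compactness of $[0,T]$ and \eqref{balls}, $\sup_{t,x}|\bar\xi_t|(B_r(x))\le\delta$ for small $r$.
\end{proof}

\begin{proposition}\label{prop-unique}
Let $\xi$ be a generalized solution which satisfies \eqref{lower} and \eqref{smoothing}. If $\xi_0=\mu$ is deterministic and has no atoms, then almost surely $\xi$ is the classical solution $\bar\xi$ with datum $\mu$.
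\end{proposition}

\begin{proof}
By \eqref{lower}, $\mu^-\in L^1$, so $\bar\xi$ exists. Let $\delta=\min\{\delta_0,\nu/(2C_0)\}$. Choose $r$ so small that $\gamma(2r)\le\delta/4$ and $\sup_{t,x}|\bar\xi_t|(B_{2r}(x))<\delta/2$. Define the stopping time
$$\tau=T\wedge\inf\{t:\kappa_r(\xi_t)\ge\delta/2\}>0.$$
By \eqref{balls}, $|\xi_t|(B_r(x))\le\delta$ for all $t\le\tau$ and all $x$. From now on $\eta=2^{-j}$ is so small that $m\eta^2/r^2\le\delta$. Then $\|w_\eta*|\xi_t|\|_\infty\le2\delta$ for $t\le\tau$.

\emph{Step 1: the energy inequality.} By Proposition \ref{prop-rigid}, $R=\Gamma=0$. Apply \eqref{Ito} with $\Phi=G_\eta(x-y)$. The term with $\alpha$ removes exactly the diagonal part of the viscous term, and we get
$$\d\En_\eta(\xi)=2\<\xi\otimes\xi,H_{G_\eta*\xi}\>\,\d t+2\nu\iint_{x\ne y}\big(1-\varphi_\eta(x-y)\big)\,\xi(\d x)\xi(\d y)\,\d t+\d M^\Phi .$$
Writing $\xi=\xi^+-\xi^-$, we see that
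$$\iint_{x\ne y}\varphi_\eta(x-y)\,\xi(\d x)\xi(\d y)\ge D_\eta(\xi)-4m\|\varphi_\eta*\xi^-\|_\infty.$$
Lemma \ref{lem-flux} and the choice of $\delta$ now give, for $0\le s\le t\le\tau$,
\begin{equation}\label{energy}
\En_\eta(\xi_t)+\nu\int_s^tD_\eta(\xi_{t'})\,\d t'\le\En_\eta(\xi_s)+C\int_s^t\big(1+\|\varphi_\eta*\xi_{t'}^-\|_\infty\big)\,\d t'+M^\Phi_t-M^\Phi_s .
\end{equation}
We use the bound $\|\varphi_\eta*\xi_t^-\|_\infty\le Cm\eta^{-2}$ for $t\le\eta^2$, and \eqref{smoothing} for $t>\eta^2$. For every $\lambda$ this yields
\begin{equation}\label{error}
\int_0^T\|\varphi_\eta*\xi_t^-\|_\infty\,\d t\le Cm+\lambda T+C_*\omega(\lambda)\log(T/\eta^2).
\end{equation}

\emph{Step 2: no atom is created.} The functions $2\pi G_\eta/\log(1/\eta)$ are uniformly bounded and converge pointwise to ${\bf 1}_{\{0\}}$. Take expectations in \eqref{energy} between the times $0$ and $t\wedge\tau$, divide by $\log(1/\eta)$, and let $\eta\to0$. By \eqref{error},
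$$\E\sum_x\xi_{t\wedge\tau}(\{x\})^2\le\sum_x\mu(\{x\})^2+C\omega(\lambda)=C\omega(\lambda).$$
As $\lambda$ is arbitrary, the left hand side vanishes. Thus $\alpha([0,\tau]\times\T^2)=0$ almost surely. Consequently all the martingales $M(\phi)$ and $M^\Phi$ vanish on $[0,\tau]$. The rest of the argument concerns a single path.

\emph{Step 3: regularity.} For almost every $t\le\tau$ the measure $\xi_t$ has no atoms, and then $D_\eta(\xi_t)\ge\|\psi_\eta*\xi_t\|_2^2$. By \eqref{energy} and \eqref{error},
$$\int_0^\tau\|\psi_\eta*\xi_t\|_2^2\,\d t\le C\log(1/\eta).$$
Since $|\hat\psi(\eta k)|\ge1/2$ for $|k|\le c/\eta$, summing over $\eta=2^{-j}$ gives
$$\int_0^\tau\|u_t\|_2^2\,\d t\le C+C\sum_jj\,4^{-j}<\infty.$$
So $u_s\in L^2$ for almost every $s\in(0,\tau)$. For such an $s$ we have $\En_\eta(\xi_s)\le\|u_s\|_2^2$, and $\xi^-$ is bounded on $[s,\tau]$ by \eqref{smoothing}. Letting $\eta\to0$ in \eqref{energy}, we find
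$$u\in L^\infty(s,\tau;L^2)\cap L^2(s,\tau;H^1).$$
As \eqref{MP} vanishes, $u$ is a Leray solution on $[s,\tau]$. In two dimensions such solutions are unique, and smooth after the initial time \cite{Temam}. Since $s$ can be arbitrarily small, $\xi$ is a smooth solution on $(0,\tau]$.

\emph{Step 4: conclusion.} By Lemma \ref{lem-NS}(i), $\xi=\bar\xi$ on $[0,\tau]$. In particular $\kappa_r(\xi_\tau)<\delta/2$, which forces $\tau=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The laws of $\xi^N$ are tight by Lemma \ref{lem-tight}. By Propositions \ref{prop-limit} and \ref{prop-unique}, their only limit point is the Dirac mass at $\bar\xi$. The assertion follows, because $\xi\mapsto\sup_t\|\xi_t-\bar\xi_t\|_{H^{-s}}$ is bounded and continuous on $C([0,T];\M_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
The path $\xi$ is a generalized solution with $R=0$ and $\Gamma=2\nu I\alpha$. It satisfies \eqref{lower} and \eqref{smoothing} with $\omega=0$. Apply Proposition \ref{prop-unique}.
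\end{proof}

\section{Consequences and limitations of the scaling limit}

\subsection{Point vortices}\label{sec-vortices}

Let $\theta$ have finite support. For finitely many intensities $a_i>0$ and distinct initial positions, consider the system
\begin{equation}\label{vortices}
\d X^i=\sum_{j\ne i}a_jK(X^i-X^j)\,\d t-\eps\sum_k\theta_k\sigma_k(X^i)\,\d W^k.
\end{equation}
The Hamiltonian $\sum_{i\ne j}a_ia_jG(X^i-X^j)$ is bounded below. Its It\^o drift is bounded, since $(2\nu I-Q):\nabla^2G$ is. It therefore stays finite, and the vortices do not collide. By It\^o's formula, $\sum_ia_i\delta_{X^i}$ is a nonnegative weak solution of \eqref{SEE}. Theorem \ref{thm-main} gives the following.

\begin{corollary}
Consider a sequence of systems \eqref{vortices} whose noises satisfy {\rm(b)}. If the initial measures $\sum_ia^N_i\delta_{X_0^{N,i}}$ converge to a measure $\mu$ without atoms, then $\sum_ia^N_i\delta_{X_t^{N,i}}$ converges to the classical solution of \eqref{NSE} with datum $\mu$, in the sense of Theorem \ref{thm-main}.
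\end{corollary}

Here the initial positions are deterministic, and the number of vortices is unrelated to the scale of the noise.

In \cite[Theorem 1.1]{FL} the positions are i.i.d.\ with a density $f_0$ of finite entropy, and $Q_N\to0$ only pointwise off the origin. It is shown there that the empirical measures are tight, and that their limit points are weak solutions of \eqref{NSE} with datum $f_0$. These limits are nonnegative. By Theorem \ref{thm-unique} they all equal the classical solution, so the whole sequence converges. This answers the question in \cite[Remark 1.2(i)]{FL} under the hypotheses of that paper.

\subsection{Persistence of atoms and sheets}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(i) We use a moment of inertia, as in the localization theory of Marchioro and Pulvirenti \cite{MP}. Let the atom be at $x_0$, and take
$$\xi^N_0=f_0+ab_0,\qquad f_0=\varphi_{1/N}*(\mu-a\delta_{x_0}),\qquad b_0=\varphi_\eta(\cdot-x_0),$$
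where $\eta=\eta_N\le1/N$ will be chosen below. By Remark \ref{rem-adm}(ii) the solutions form an admissible sequence, with $\omega(\lambda)=\|(\mu^--\lambda)^+\|_1$. Moreover $\xi^N=f+ab$, where $f$ and $b$ are carried by the flow. Put
$$F(z)=\sin^2\pi z_1+\sin^2\pi z_2,\qquad Y_t=\iint F(x-y)\,b_t(x)b_t(y)\,\d x\,\d y.$$
The function $F$ is comparable to $|z|^2$, and $\nabla^2F(z)=2\pi^2I+O(|z|^2)$. The drift of $Y$ consists of three terms. Below, $C_N$ is independent of $\eta$.

The noise contributes the kernel $(2\nu I-Q_N):\nabla^2F$, which is at most $C_NF$. The velocity $K*f_t$ is log-Lipschitz, with a constant controlled by $\|f_0\|_\infty$, so it contributes a kernel which is at most $C_NF\log(6/F)$. After symmetrization, the velocity $aK*b_t$ contributes the three-point kernel
$$a\,K(x-z)\cdot\big(\nabla F(x-y)-\nabla F(z-y)\big).$$
By \eqref{kernel} and the expansion of $\nabla^2F$, this is at most $C(|x-z|^2+|x-y|^2)$.

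Jensen's inequality now gives $\frac{\d}{\d t}\E Y_t\le C_N\,\E Y_t\,\log(6/\E Y_t)$, and $Y_0\le C\eta^2$. Hence we can choose $\eta_N$ so that $\sup_{t\le T}\E Y_t\le1/N$. Since $f_t^-$ gives mass at most $\gamma(2r)$ to balls of radius $2r$,
$$\kappa_r(\xi^N_t)\ge a(1-CY_t/r^2)-\gamma(2r).$$
By continuity, every limit point almost surely satisfies $\kappa_r(\xi_t)\ge a-\gamma(2r)$ for all $t$ and all rational $r<1/8$. Letting $r\to0$ gives the claim.

(ii) Let $L=2^N$. Set $\theta^N_k=1$ if $k\in L\Z^2$ and $0<|k|\le NL$, and $\theta^N_k=0$ otherwise. A sum of two squares is divisible by $4$ only if both are even, so $k\in L\Z^2$ if and only if $4^N$ divides $|k|^2$. Thus $\theta^N_k$ depends only on $|k|$, and $\ell_N\le C/N$.

Place $L$ vortices of intensity $1/L$ at the points $(i/L,0)$. Their interactions cancel, because $K$ is odd. They all feel the same noise, because the noise has period $1/L$. So the solution of \eqref{vortices} is a rigid translation by a continuous martingale with covariance $2\nu tI$, that is, by a Brownian motion. The stated limit follows as $N\to\infty$.
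\end{proof}

\subsection{Convergence rates}

Write $v=u-\bar u$. Part (i) of Theorem \ref{thm-rate} uses the mild formulation, as do \cite{FGL2,LXZ}, but at the level of the velocity. Part (ii) uses the fact that isotropic noise dissipates kinetic energy on average, which was exploited for Kraichnan noise by Coghi and Maurelli \cite{CM}.

\begin{proof}[Proof of Theorem \ref{thm-rate}]
(i) Let $p'=p/(p-1)$. Sobolev embedding bounds $u$ and $\bar u$ in $H^{2/p'}$, and hence in $L^b$ for some $b\in(2,\infty)$. By density, the nonlinear term in \eqref{weak} is the weak form of the curl of $\nabla\cdot(u\otimes u)$. Let $\Pi$ be the projection on the modes $|k|\le1/\ell$, and $\mathcal P$ the Leray projection. Then
$$\Pi v_t=\Pi K*Z_t-\int_0^t\Pi\mathcal PP_{t-s}\nabla\cdot(u_s\otimes v_s+v_s\otimes\bar u_s)\,\d s,$$
where $Z$ is the stochastic convolution of the martingale term. The H\"older and Hausdorff--Young inequalities give
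$$\eps^2\sum_j\theta_j^2\<\xi,\sigma_j\cdot\nabla e_k\>^2\le C|k|^2\eps^2\|\theta^2\|_{\ell^{p/(2-p)}}\|\xi\|_p^2\le C|k|^2\ell^{4/p'}.$$
By It\^o's isometry, $\E\<Z_t,e_k\>^2\le C\ell^{4/p'}$, and therefore $\E\|\Pi K*Z_t\|_2^2\le C\ell^{4/p'}\log(e/\ell)$. The high modes satisfy $\|v_t-\Pi v_t\|_2\le C\ell^{2/p'}$. Estimating the products in $L^{2b/(b+2)}$, we find that $y(t)=(\E\|v_t\|_2^2)^{1/2}$ satisfies
$$y(t)\le C\ell^{2/p'}\sqrt{\log(e/\ell)}+C\int_0^t(t-s)^{-1/2-1/b}\,y(s)\,\d s.$$
As $b>2$, the singular Gronwall lemma applies.

(ii) We may assume that $\xi$ has zero mean. Apply It\^o's formula to $\En_\eta(\xi)$ and let $\eta\to0$. The nonlinear term tends to $0$, since $u\cdot\nabla G*\xi=0$. As $|2\nu I-Q(z)|\le C_\rho|z|^2$, dominated convergence gives
$$\frac{\d}{\d t}\E\|u\|_2^2=\E\iint\big[(2\nu I-Q):\nabla^2G\big](x-y)\,\xi(x)\xi(y)\,\d x\,\d y .$$
Off the origin the kernel equals $2\nu-\rho^{-2}d(\cdot/\rho)-e_\rho$, where
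$$d=(q-q(0)):\nabla^2G_0,\qquad e_\rho=Q:\nabla^2G_1.$$
The constant contributes nothing. From $\|e_\rho\|_1\le C\rho^2$ and $\|\Delta e_\rho\|_1\le C$ we get $|\hat e_\rho(k)|\le C\min\{\rho^2,|k|^{-2}\}$, so that
$$|\<e_\rho*\xi,\xi\>|\le C\|v\|_2^2+C\rho^2\|\bar\xi\|_2^2.$$
The function $d$ is bounded and supported in the unit disc. The mean of $\sin^2\vartheta/(a^2+b^2-2ab\cos\vartheta)$ over a period is $1/(2\max\{a,b\}^2)$, and hence
$$2\nu-\hat d(k)=\int_{\R^2}f(|j|)\frac{(j^\perp\cdot k)^2}{|j|^2|k-j|^2}\,\d j=\frac12\int_{\R^2}f(|j|)\min\Big\{1,\frac{|k|^2}{|j|^2}\Big\}\,\d j .$$
We have $\int f=4\nu$. Also $f(|j|)\le C|j|^2$, because $\hat q$ is smooth and even, and its form forces $\hat q(0)=0$. So the Fourier multiplier $\mathsf A$ with symbol $2\nu-\hat d(\rho k)$ satisfies
$$0\le\mathsf A(k)\le\min\{2\nu,C\rho^2|k|^2\}.$$

Testing \eqref{weak} with $G*\bar\xi_t$ gives $\frac{\d}{\d t}\E\<u,\bar u\>=\E[\<v,v\cdot\nabla\bar u\>-2\nu\<\xi,\bar\xi\>]$, while $\frac{\d}{\d t}\|\bar u\|_2^2=-2\nu\|\bar\xi\|_2^2$. With $\chi=\xi-\bar\xi$, these identities combine to
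$$\frac{\d}{\d t}\E\|v\|_2^2=\E\big[-\<(2\nu-\mathsf A)\chi,\chi\>+2\<\mathsf A\bar\xi,\chi\>+\<\mathsf A\bar\xi,\bar\xi\>-\<e_\rho*\xi,\xi\>-2\<v,v\cdot\nabla\bar u\>\big].$$
The first term is nonpositive. The second is at most $C\rho^\sigma\|\bar u\|_{H^{2+\sigma}}\|v\|_2$, and the third is at most $C\rho^{2\sigma}\|\bar u\|_{H^{1+\sigma}}^2$. Since $\|\nabla\bar u\|_\infty\le C\|\bar u\|_{H^{2+\sigma}}$, we obtain
$$\frac{\d}{\d t}\E\|v\|_2^2\le C\big(1+\|\bar u\|_{H^{2+\sigma}}+\|\bar u\|_{H^{1+\sigma}}^2\big)\big(\E\|v\|_2^2+\rho^{2\sigma}\big).$$
The standard smoothing estimate $\|\bar u_t\|_{H^a}\le Ct^{-(a-s)/2}$, $a\ge s$, shows that the coefficient is integrable on $(0,T)$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Further discussions on signed measures}

The sign condition enters through \eqref{balls}. It ensures that a concentration of $|\xi^N|$ is visible in $\xi^N$, which is equicontinuous in time. Without it, positive and negative vorticity might gather at one point and cancel in the weak limit, and our estimates do not exclude this. Theorem \ref{thm-main}(a) and Theorem \ref{thm-rate} cover data of arbitrary sign only when the vorticity is integrable or, for isotropic noises, when the velocity lies in some $H^s$ with $s>0$. The following case remains open.

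\begin{problem}
Let $\mu$ be a signed measure without atoms, with singular positive and negative parts, and let the noises be smooth and satisfy {\rm(b)}. Do the solutions with data $\varphi_{\eta_N}*\mu$ converge to the Navier--Stokes solution for every sequence $\eta_N\to0$?
\end{problem}

\end{document}
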